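\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Stable Majorana multiplets and flat bands in self-consistent spin-orbit coupled optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that multiple Majorana fermions (MFs) per end, and even a complete surface flat band, can survive in the unrestricted mean field ground state of optical lattices with 1D spin-orbit coupling (SOC). This holds down to zero temperature and without chiral symmetry. In the lattices studied so far, the order parameter distorts at the boundary and splits the MFs. We prove that no such distortion occurs when the transverse tunneling has a sufficiently isolated $m$-fold level, under explicit conditions that are uniform in the system size. The low energy spectrum is then exactly $m$ copies of that of one chain. With pairing seeded by a molecular reservoir, this proves the existence of a stable Majorana flat band. For an intrinsic Fulde-Ferrell (FF) superfluid, it reduces the question to a single chain. We also show that overlapping MFs from nearby but unequal transverse levels are unstable, even when the chiral symmetry is present.
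\end{abstract}

\maketitle

{\indent{\em Introduction.}}--- Zero energy MFs at the ends of a topological superfluid are a resource for fault-tolerant quantum computation~\cite{Kitaev,Nayak}. They arise from $s$-wave pairing combined with SOC and a Zeeman field~\cite{Zhang,Sato,Lutchyn,Oreg}, and Raman lasers generate the required 1D SOC in Fermi gases~\cite{SOC1,SOC2}. Since an optical lattice contains many coupled chains, one needs to know how many of their MFs remain at zero energy.

For a prescribed order parameter the answer can be large. A chiral symmetry protects an integer number of MFs~\cite{TewariSau}. Qu \emph{et al.}~\cite{Qu} showed that weakly coupled chains carry one MF per chain, forming a flat band in 2D and 3D. These MFs even tolerate an in-plane Zeeman field if all chains are forced to share one order parameter (see also Refs.~\cite{Dumitrescu,Manolescu}). Self-consistency changes the picture. In the FF phase, the numerical solutions of Ref.~\cite{Qu} differ from chain to chain near the ends, and at most one MF is left. Li, Wang and Wu~\cite{LiWangWu} identified an instability driven by the coupling of MFs to the superfluid phase, and Wang, Huang and Wu~\cite{WangHuangWu} found it in spin-orbit coupled arrays without an in-plane field. Flat bands of nodal superconductors are unstable as well~\cite{Potter,Timm,Hofmann}. Most recently, Varada \emph{et al.}~\cite{Varada} mapped the phase diagram of a spin-spiral lattice and found no regime where the Majorana flat band survives at zero temperature.

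In this paper we show that this instability can be removed by the choice of transverse lattice. If the MFs all come from one isolated degenerate transverse level, the equality of the order parameters assumed in Ref.~\cite{Qu} becomes a property of every global minimum of the free energy. The number of surviving MFs can then grow with the surface area. Earlier rigorous results on uniform pairing in the Hubbard model~\cite{BLS} and in flat bands~\cite{Peotta,Tovmasyan} use time reversal symmetry. Here that symmetry is broken, the ends are open, and the order parameter varies along the chains.

{\indent{\em Model system.}}--- We consider $N$ chains $r=1,\dots,N$, each with sites $x=1,\dots,L$ and open ends. In the Nambu basis $(c_\uparrow,c_\downarrow,c_\downarrow^\dagger,-c_\uparrow^\dagger)$, one chain of the model of Ref.~\cite{Qu} has the Bogoliubov-de Gennes (BdG) matrix
\begin{align}
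H_1(\Delta)={}&(-2t\cos k_x+\alpha\sin k_x\,\sigma_y-\mu)\tau_z\nonumber\\
&-V_z\sigma_z-V_y\sigma_y+\Delta_x\tau_++\Delta_x^*\tau_- .
\end{align}
Here $\cos k_x$ and $\sin k_x$ stand for the nearest neighbor operators on the open chain, $\alpha$ is the SOC strength, and $\tau_\pm=(\tau_x\pm i\tau_y)/2$. The particle-hole symmetry is $\Xi=\sigma_y\tau_y\mathcal K$, with $\mathcal K$ the complex conjugation. The in-plane field $V_y$ breaks the chiral symmetry. The full BdG matrix is
\begin{equation}
H=K+A\tau_z,\qquad K=\bigoplus_r H_1(\Delta_r),
\end{equation}
where $\Delta_r=(\Delta_{xr})_x$ is the profile on chain $r$, and the real symmetric $N\times N$ matrix $A$ is the transverse tunneling.

For an on-site attraction $U>0$, the grand potential at temperature $T$ is, up to a constant,
\begin{equation}
\Omega(\Delta)=\frac1U\sum_{x,r}|\Delta_{xr}-\Delta^0_x|^2-\frac14\Tr f(H),
\label{Omega}
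\end{equation}
with $f(E)=2T\ln[2\cosh(E/2T)]$, which becomes $|E|$ at $T=0$. The intrinsic superfluid of Ref.~\cite{Qu} has $\Delta^0=0$. We also allow a pair field $\Delta^0_x$ supplied by a molecular condensate~\cite{Jiang}. The stationary points of $\Omega$ solve $\Delta_{xr}=\Delta_x^0-U\langle c_{xr\downarrow}c_{xr\uparrow}\rangle$. By a ground state we mean a global minimum of $\Omega$ over all $NL$ complex values $\Delta_{xr}$.

Every ground state obeys $|\Delta_{xr}-\Delta^0_x|\le U/2$. We may therefore restrict to $|\Delta_{xr}|\le\Delta_*\equiv\max_x|\Delta_x^0|+U/2$, where $\|K\|\le W$ with
\begin{equation}
W=|\mu|+\sqrt{4t^2+\alpha^2}+\sqrt{V_z^2+V_y^2}+\Delta_* .
\end{equation}

{\indent{\em Ground state for a degenerate transverse level.}}--- We measure $\mu$ from the transverse level of interest and require three properties of $A$.

(a) The chains are equivalent: for every $n$, $(A^n)_{rr}$ does not depend on $r$. This holds if lattice symmetries map any chain to any other.

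(b) $A$ has the eigenvalue $0$ with multiplicity $m$ and projector $P$. All other eigenvalues satisfy $|\lambda|\ge\varepsilon$.

(c) The lattice is connected, and $|A_{rr'}|\le\Lambda\varepsilon|P_{rr'}|$ for $r\ne r'$ with some constant $\Lambda$.

Properties (a) and (b) give $P_{rr}=p\equiv m/N$, the uniform pairing condition of flat band superconductivity~\cite{Peotta,Tovmasyan}. We also need a stiffness constant $\kappa$. For $T>0$ and arbitrary parameters we can take
\begin{equation}
\kappa=\frac{1}{4T\cosh^2(W/2T)} .
\label{kappaT}
\end{equation}
A second choice is available for all $T\ge0$ provided that
\begin{equation}
v^2\equiv2t^2+\tfrac12\alpha^2+V_z^2+V_y^2+\Delta_*^2<\mu^2 .
\label{dilute}
\end{equation}
With $\delta=(|\mu|-v)/2$, it is
\begin{equation}
\kappa=\frac{\eta^2[f(\delta)-f(0)]}{4W^2},\qquad
\eta=\frac{(|\mu|-\delta)^2-v^2}{(|\mu|-\delta)^2+v^2},
\label{kappa0}
\end{equation}
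which stays positive at $T=0$. For the values $\mu=-2t$, $\alpha=t$, $V_z=0.8t$ used in Ref.~\cite{Qu}, Eq.~(\ref{dilute}) reads $V_y^2+\Delta_*^2<0.86t^2$.

Our main result is the following inequality, proved in the supplementary material. Let $\Delta^{[r]}$ be the configuration in which every chain carries the profile $\Delta_r$. \emph{If (a)--(c) hold and}
\begin{equation}
\varepsilon\ge\max\{8W,\ (6+80\Lambda^2)/\kappa\},
\label{threshold}
\end{equation}
\emph{then every configuration with $|\Delta_{xr}|\le\Delta_*$ satisfies}
\begin{equation}
\Omega(\Delta)\ge\frac1N\sum_r\Omega(\Delta^{[r]})
+\frac\kappa4\sum_{x,r,r'}P_{rr'}^2|\Delta_{xr}-\Delta_{xr'}|^2 .
\label{main}
\end{equation}
None of the constants depends on $L$ or $N$.

In a ground state $\Omega(\Delta)\le\Omega(\Delta^{[r]})$ for every $r$, so the last term vanishes. By (c), \emph{every ground state has the same profile $\Delta_x$ on all chains, including the boundary sites.} Then $H$ commutes with $A$, and
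\begin{equation}
H=\big[\openone_m\otimes H_1(\Delta)\big]\oplus H_\perp,
\label{copies}
\end{equation}
where $H_\perp$ has no energies with $|E|<\varepsilon-W$. Each low energy level is exactly $m$-fold degenerate. For $T>0$ the conclusion also holds when the Hartree and exchange fields are included.

{\indent{\em Multiple MFs for $V_y\neq0$.}}--- As a concrete example, take three chains on a triangle with tunneling $t_\perp$. After shifting $\mu$, all entries of $A$ equal $-t_\perp$. Thus $m=2$, $\varepsilon=3t_\perp$ and $\Lambda=1$. If $H_1(\Delta)$ has an end mode $u(x)=\Xi u(x)$, Eq.~(\ref{copies}) gives two MFs $\chi_a(r)u(x)$ at that end, where $\chi_1,\chi_2$ are real zero vectors of $A$.

These MFs overlap in space, but they share one spinor $u(x)$. The matrix of any on-site perturbation between them is therefore symmetric in the indices $a,b$. Particle-hole symmetry makes the same matrix antisymmetric, so it vanishes. This removes the first order coupling that drives the known instabilities, and Eq.~(\ref{main}) excludes all higher order and finite distortions.

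It remains to see when $H_1(\Delta)$ has an end mode. Consider first a reservoir field $\Delta_x^0=\Delta_0e^{iqx}$ for which the infinite chain $H_1(\Delta^0)$ has a gap $g$ and a nontrivial Kitaev invariant~\cite{Kitaev}. For $V_y=q=0$ and $\alpha,\Delta_0\ne0$, this is the case when~\cite{Lutchyn,Oreg}
\begin{equation}
(|\mu|-2t)^2+\Delta_0^2<V_z^2<(|\mu|+2t)^2+\Delta_0^2,
\end{equation}
and it remains so for nonzero $V_y$ and $q$ until the gap closes. \emph{If Eq.~(\ref{threshold}) holds and $U<2g$, every ground state has at least $m$ MFs at each end, with energies $O(e^{-cL})$ and $c>0$ independent of $L$ and $N$.} These conditions are compatible with Eq.~(\ref{dilute}), so the statement includes $T=0$.

For the intrinsic FF superfluid, $\Delta^0=0$, Eq.~(\ref{copies}) is still exact. At fixed $L$ and $\varepsilon\to\infty$, the profile $\Delta_x$ approaches a ground state of one isolated chain with attraction $pU$. The topological FF phase of a single chain is known from numerical solutions~\cite{FF1,FF2,FF3}, and we do not prove its existence here. Whenever the chain is in that phase, its MF is replicated $m$ times.

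{\indent{\em Twin chains.}}--- The threshold~(\ref{threshold}) is not optimized, and at low temperature it lies far above experimental tunneling ratios. A much smaller one holds for a special class of lattices. Suppose that the chains come in $m$ pairs, and that $A$ is unchanged by exchanging the two chains of any one pair. Suppose also that the $m$ antisymmetric combinations span the level in (b). We do not need (a), (c) or Eq.~(\ref{dilute}). Writing the order parameters of a pair as $\bar\Delta\pm d$, we find for $\varepsilon>2W$ and all $T\ge0$
\begin{equation}
\Omega(\Delta)\ge\Omega(\bar\Delta)+2\Big(\frac1U-\frac1{\varepsilon-2W}\Big)\sum_{x,\rm pairs}|d|^2 .
\label{twin}
\end{equation}
For $\varepsilon>2W+U$ every ground state has $d=0$. The antisymmetric modes then decouple into $m$ copies of $H_1$, each with the profile $\bar\Delta$ of its pair. The statements above on end modes apply to each copy, with $p=1/2$.

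An ordinary $2\times2$ bundle belongs to this class, with the diagonals as pairs and $\varepsilon=2t_\perp$. At weak tunneling, its self-consistent FF state has no MF~\cite{Qu}. For $t_\perp>W+U/2$, with the zero transverse level in the topological regime, it has two at each end. With $\mu=-2t$, $\alpha=t$, $V_z=0.8t$, $|V_y|\le0.2t$, $\Delta_0=0.5t$ and $U\le0.2t$, the tunneling condition is met at $t_\perp=6t$.

{\indent{\em Effect of a level splitting.}}--- We now show why the degeneracy matters. Take $T=0$, any $A$, and any profile common to all chains. Let $\chi_a,\chi_b$ be real eigenvectors of $A$ with eigenvalues $\lambda_a\neq\lambda_b$. Suppose that the two levels carry MFs $u_a,u_b$ at the same end, so that $(H_1+\lambda_a\tau_z)u_a=0$ and likewise for $b$. These two equations imply
\begin{equation}
\langle u_a|[\tau_z,H_1]|u_b\rangle=(\lambda_a-\lambda_b)\langle u_a|u_b\rangle .
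\label{Ward}
\end{equation}
The commutator generates a phase rotation of $\Delta$. Hence a small phase twist on a chain $r$ couples the two MFs at first order whenever $\chi_a(r)\chi_b(r)\langle u_a|u_b\rangle\ne0$, while its cost is of second order. For long chains, an arbitrarily small twist then lowers $\Omega$. This is the mechanism of Ref.~\cite{LiWangWu}, and Eq.~(\ref{Ward}) turns it into a criterion that needs no knowledge of $\Delta_x$.

The overlap $\langle u_a|u_b\rangle$ is nonzero if $u_a$ is the only zero mode of its level at that end and $|\lambda_a-\lambda_b|$ is smaller than the gap above it. In an open strip all eigenvalues of $A$ are distinct, and all eigenvectors are nonzero on the first chain. Thus, at weak tunneling, chain-independent solutions with several MFs are unstable for every $U>0$, with or without a reservoir. This includes solutions of the type reported at $V_y=0$ in Ref.~\cite{Qu}, in agreement with the numerics of Ref.~\cite{WangHuangWu}. The same argument applies to neighboring transverse momenta in the flat band of the cubic lattice.

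{\indent{\em Majorana flat band.}}--- Because Eq.~(\ref{main}) is uniform in $N$, the degenerate level can be an entire transverse band. For a 2D array, arrange the chains on a periodic Creutz ladder~\cite{Creutz} with real tunneling $t_\perp\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$ between successive rungs. Its spectrum is $\pm2t_\perp$, and either level satisfies (a)--(c) with $m=N/2$, $\varepsilon=4t_\perp$ and $\Lambda=1$.

For a 3D array, place the chains on a kagome lattice with equal tunneling $t_\perp$ between all pairs on each hexagon. This is the line graph~\cite{Mielke} of the triangular lattice. It has two degenerate flat bands, which satisfy (a)--(c) with $m=2N/3$, $\varepsilon=3t_\perp$ and $\Lambda=11$. Under the conditions above, each surface of every ground state carries at least $2N/3$ MFs. They form flat bands over the whole surface Brillouin zone, also at $T=0$ and $V_y\ne0$.

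{\indent{\em Conclusion.}}--- We have shown that the loss of multiple MFs under self-consistency depends on the transverse spectrum. Overlapping MFs from nearby unequal levels are unstable, whereas those from one well isolated degenerate level persist in the global minimum of the free energy. Bundles of three or four chains are the smallest examples, and flat transverse bands give stable Majorana flat bands in 2D and 3D. All results are within mean field theory. The effect of residual interactions among the MFs~\cite{Hofmann,Ruckert} and the sharp value of the threshold~(\ref{threshold}) remain open.

\onecolumngrid
\section{Supplementary material}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert-Schmidt and trace norms, and $\tr$ for the trace within one chain. The function $f$ is even and convex, with $|f'|\le1$. In the proof of Eqs.~(\ref{main}) and (\ref{twin}) we take $T>0$. The case $T=0$ follows because $f\to|E|$ uniformly.

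A change of size $h$ in one $\Delta_{xr}$ changes $H$ by $4h$ in trace norm, and so changes $\frac14\Tr f(H)$ by at most $h$. Comparing with the slope $2|\Delta_{xr}-\Delta_x^0|/U$ of the first term in Eq.~(\ref{Omega}) gives $|\Delta_{xr}-\Delta^0_x|\le U/2$ at any minimum.

With $P_\perp=1-P$, the blocks of $H$ are
\begin{equation}
K_P=PKP,\qquad H_\perp=P_\perp HP_\perp,\qquad M=P_\perp KP .
\end{equation}
The first two are regarded as operators on the ranges of $P$ and $P_\perp$. Since $[P,K]_{rr'}=P_{rr'}[H_1(\Delta_{r'})-H_1(\Delta_r)]$,
\begin{equation}
\|M\|_2^2=\tfrac12\|[P,K]\|_2^2=2\sum_{x,r,r'}P_{rr'}^2|\Delta_{xr}-\Delta_{xr'}|^2 .
\label{M}
\end{equation}
We bound the effect of each block in turn.

\subsection{Decoupling of the level from the other bands}

We first show that, for $\varepsilon>2W$,
\begin{equation}
\Tr f(H)\le\Tr f(K_P)+\Tr f(H_\perp)+\frac{2\|M\|_2^2}{\varepsilon-2W}.
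\label{step1}
\end{equation}
Let $H_s=K_P\oplus H_\perp+s(M+M^\dagger)$ and $F=f'(H_s)$, so that $\|F\|\le1$. The off-diagonal block of $[H_s,F]=0$ reads
\begin{equation}
H_\perp F_{\perp P}-F_{\perp P}K_P=s\,(F_{\perp\perp}M-MF_{PP}).
\end{equation}
The spectrum of $K_P$ lies in $|E|\le W$, and that of $H_\perp$ lies in $|E|\ge\varepsilon-W$. Taking matrix elements in their eigenbases gives $\|F_{\perp P}\|_2\le2s\|M\|_2/(\varepsilon-2W)$. Therefore
\begin{equation}
\frac{d}{ds}\Tr f(H_s)=2\,\mathrm{Re}\Tr(F_{\perp P}M^\dagger)\le\frac{4s\|M\|_2^2}{\varepsilon-2W},
\end{equation}
and integration over $0\le s\le1$ proves Eq.~(\ref{step1}).

This already gives the result for twin chains. There $K_P\oplus H_\perp=H(\bar\Delta)$ and $\|M\|_2^2=4\sum|d|^2$. The first term of Eq.~(\ref{Omega}) exceeds its value at $\bar\Delta$ by $2\sum|d|^2/U$, and Eq.~(\ref{twin}) follows.

\subsection{Stiffness of the degenerate level}

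Next we show that
\begin{equation}
\Tr f(K_P)\le p\sum_r\tr f\big(H_1(\Delta_r)\big)-\kappa\|M\|_2^2 .
\label{step2}
\end{equation}
Without the last term this is a Berezin-Lieb inequality~\cite{Berezin,Lieb}. Let $K|j\rangle=E_j|j\rangle$ and $K_P|n\rangle=e_n|n\rangle$, and define
\begin{equation}
b(E,e)=f(E)-f(e)-f'(e)(E-e)\ge0 .
\end{equation}
Using $\sum_j|\langle j|n\rangle|^2E_j=e_n$ and $P_{rr}=p$, we obtain
\begin{equation}
J\equiv p\sum_r\tr f\big(H_1(\Delta_r)\big)-\Tr f(K_P)=\sum_{j,n}|\langle j|n\rangle|^2\,b(E_j,e_n).
\end{equation}
We also have $M_{jn}\equiv\langle j|M|n\rangle=(E_j-e_n)\langle j|n\rangle$. On $[-W,W]$, $b(E,e)\ge\frac12f''(W)(E-e)^2$. This gives $J\ge\kappa\|M\|_2^2$ with the $\kappa$ of Eq.~(\ref{kappaT}).

At low temperature $b$ is small when $E$ and $e$ have the same sign. We must therefore show that $M$ has a finite weight between energies of opposite signs. Assume Eq.~(\ref{dilute}) and take $\mu<0$. (For $\mu>0$, exchange the labels $\pm$ below.) Only the pairing contributes to $M$, so
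\begin{equation}
M=M_++M_-,\qquad M_+=P_\perp\Delta P\,\tau_+,\qquad M_-=P_\perp\Delta^*P\,\tau_- .
\end{equation}
The two parts are orthogonal in the Hilbert-Schmidt product. For $M\ne0$, regard $|(M_\pm)_{jn}|^2/\|M_\pm\|_2^2$ as probability distributions of the pair $(E_j,e_n)$.

The moments of $E$ in the first distribution are $\Tr(K^kM_+M_+^\dagger)/\|M_+\|_2^2$. The positive operator $M_+M_+^\dagger$ acts only on particle states, is diagonal in $x$, and is trivial in spin. The particle blocks of $K$ and $K^2$ are $h$ and $h^2+|\Delta|^2$, where $h$ is the normal Hamiltonian of a chain. The spin averaged on-site element of $h$ is $-\mu$, and that of $h^2$ is at most $\mu^2+2t^2+\alpha^2/2+V_z^2+V_y^2$. Hence $E$ has mean $|\mu|$ and variance at most $v^2$.

The moments of $e$ follow in the same way from $M_+^\dagger M_+$ and the hole blocks of $K_P$ and $K_P^2$, using $P\Delta^*P\Delta P\le\Delta_*^2$. Thus $e$ has mean $-|\mu|$ and variance at most $v^2$. For $M_-$ both means change sign.

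Cantelli's inequality states that a variable of variance at most $v^2$ deviates from its mean by $a$ or more in a given direction with probability at most $v^2/(v^2+a^2)$. In the first distribution, each of the events $E\le\delta$ and $e\ge0$ thus has probability at most $(1-\eta)/2$. Define
\begin{equation}
\psi(E,e)=\begin{cases}+1,&E>\delta,\ e<0,\\-1,&E<-\delta,\ e>0,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Since $\psi\ge\mathbf 1_{E>\delta}+\mathbf 1_{e<0}-1$, its average is at least $\eta$ in the first distribution. Likewise it is at most $-\eta$ in the second. By the Cauchy-Schwarz inequality and $\|M_+-M_-\|_2=\|M\|_2$,
\begin{equation}
\eta\|M\|_2^2\le\sum_{j,n}\psi\big(|(M_+)_{jn}|^2-|(M_-)_{jn}|^2\big)
=\mathrm{Re}\sum_{j,n}\psi\,(M_+-M_-)_{jn}^*M_{jn}
\le\|M\|_2\Big(\sum_{\psi\ne0}|M_{jn}|^2\Big)^{1/2}.
\end{equation}
Where $\psi\ne0$, the tangent to $f$ at $e$ lies below $f(0)$ at the point $E$, so $b\ge f(\delta)-f(0)$. Also $|M_{jn}|\le2W|\langle j|n\rangle|$. Therefore $J\ge[f(\delta)-f(0)]\eta^2\|M\|_2^2/4W^2$, which is Eq.~(\ref{step2}) with the $\kappa$ of Eq.~(\ref{kappa0}).

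\subsection{Contribution of the other bands}

For $\varepsilon\ge8W$ we show that
\begin{equation}
\Big|\Tr f(H_\perp)-\frac1N\sum_r\Tr f\big(H_\perp^{[r]}\big)\Big|\le\frac{20}{\varepsilon^3}\|[A,K]\|_2^2\le\frac{40\Lambda^2}{\varepsilon}\|M\|_2^2,
\label{step3}
\end{equation}
where $H_\perp^{[r]}$ belongs to the configuration $\Delta^{[r]}$. The second inequality follows from (c) and Eq.~(\ref{M}).

We need a reordering estimate. Let $X_1,\dots,X_k$ be block diagonal in $r$ with norms at most $W$. Let $B_1,\dots,B_k$ be functions of $A$ with norms at most $\rho$, and let $\|[B_i,X_j]\|_2\le\gamma$. Then
\begin{equation}
\big|\Tr(X_1B_1\cdots X_kB_k)-\Tr(X_1\cdots X_kB_1\cdots B_k)\big|\le\tfrac34k(k-1)^3\,\Gamma,\qquad\Gamma=\gamma^2(W\rho)^{k-2}.
\label{reorder}
\end{equation}
To prove it, move all $B$'s to the right by $k(k-1)/2$ exchanges. Each exchange leaves a term $\Tr([B,X]Y)$, where $Y$ contains $k-1$ factors of each type. Reordering $Y$ into the form $X'B'$ takes at most $(k-1)^2$ further exchanges. Each of these produces a trace with two commutators, which is bounded by $\Gamma$. Because $A$ is real and symmetric, the matrices $B$ and $B'$ are symmetric, and the remaining term can be symmetrized in $r$ and $r'$:
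\begin{equation}
\Tr([B,X]X'B')=\frac12\sum_{r,r'}B_{rr'}B'_{r'r}\tr\big\{[X(r')-X(r)][X'(r')-X'(r)]\big\}=-\frac12\Tr([B,X][B',X']).
\end{equation}
By the Leibniz rule this is at most $(k-1)^2\Gamma/2$ in modulus. Adding all terms gives Eq.~(\ref{reorder}).

Now use $f(E)=2T\ln2+2T\sum_{n\ge0}\ln(1+E^2/\omega_n^2)$ with $\omega_n=(2n+1)\pi T$. Up to a term independent of $K$,
\begin{equation}
\Tr f(H_\perp)=4T\sum_{n\ge0}\mathrm{Re}\sum_{k\ge1}\frac{(-1)^{k+1}}{k}\Tr(KR_n)^k,\qquad R_n=P_\perp(A\tau_z-i\omega_n)^{-1}.
\label{series}
\end{equation}
Write $R_n=\sum_\pm\frac12(1\pm\tau_z)\beta_\pm(A)$, where $\beta_\pm(\lambda)=(\pm\lambda-i\omega_n)^{-1}$ for $\lambda\ne0$ and $\beta_\pm(0)=0$. On the spectrum of $A$, these functions are bounded by $\rho_n=(\varepsilon^2+\omega_n^2)^{-1/2}$ and have Lipschitz constant at most $\rho_n/\varepsilon$. In the eigenbasis of $A$ this gives
\begin{equation}
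\|[\beta_\pm(A),K]\|_2\le\gamma_n\equiv\rho_n\|[A,K]\|_2/\varepsilon .
\end{equation}

The trace $\Tr(KR_n)^k$ is a sum of $2^k$ terms of the form in Eq.~(\ref{reorder}), with $X_i=K(1\pm\tau_z)/2$. By (a), each reordered term equals
\begin{equation}
\frac1N\sum_r\tr[X_1(r)\cdots X_k(r)]\,\sum_{r'}(B_1\cdots B_k)_{r'r'} .
\end{equation}
This is precisely the same term averaged over the configurations $\Delta^{[r]}$. Since $2W\rho_n\le1/4$, the total error at frequency $\omega_n$ is at most
\begin{equation}
3\gamma_n^2\sum_{j\ge1}j^3\,4^{1-j}<20\gamma_n^2 .
\end{equation}
Finally $4T\sum_n\rho_n^2=\tanh(\varepsilon/2T)/\varepsilon\le1/\varepsilon$, which proves Eq.~(\ref{step3}).

\subsection{Bound on the grand potential}

For the configuration $\Delta^{[r]}$ we have $M=0$ and $\Tr f(K_P)=m\tr f(H_1(\Delta_r))$. Adding Eqs.~(\ref{step1}), (\ref{step2}) and (\ref{step3}), with $2/(\varepsilon-2W)\le3/\varepsilon$, gives
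\begin{equation}
\Tr f(H)\le\frac1N\sum_r\Tr f\big(H(\Delta^{[r]})\big)-\Big(\kappa-\frac{3+40\Lambda^2}{\varepsilon}\Big)\|M\|_2^2 .
\label{trace}
\end{equation}
Under Eq.~(\ref{threshold}) the bracket is at least $\kappa/2$. The first term of Eq.~(\ref{Omega}) equals its own average over the $\Delta^{[r]}$. Together with Eq.~(\ref{M}), this proves Eq.~(\ref{main}).

In Eq.~(\ref{series}) the $k=1$ term does not depend on $\Delta$, and the other terms sum to $O(NLW^2/\varepsilon)$. For a common profile and $\Delta^0=0$, we thus have
\begin{equation}
\frac{\Omega}{m}=\frac{1}{pU}\sum_x|\Delta_x|^2-\frac14\tr f\big(H_1(\Delta)\big)+\text{const}+O\Big(\frac{LW^2}{p\,\varepsilon}\Big),
\end{equation}
uniformly on $|\Delta_x|\le U/2$. At fixed $L$ and $p$, the minima therefore approach those of one chain with attraction $pU$. For twin chains at fixed $N$, the same expansion gives one such functional per pair.

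\subsection{End modes of the self-consistent profile}

Let $U<2g$, and extend the ground state profile by $\Delta^0$ outside $1\le x\le L$. Along the path $\Delta^0+s(\Delta-\Delta^0)$, $0\le s\le1$, the infinite chain keeps a gap of at least $g'=g-U/2$. Cutting the bond between $x=0$ and $x=1$ is a perturbation of finite rank, so the half chain $x\ge1$ has only discrete spectrum in $(-g',g')$. Its nonzero eigenvalues come in pairs $\pm E$. The parity of the number of zero modes is thus constant along the path, and it is odd at $s=0$~\cite{Kitaev}. Hence there is a normalized zero mode $u=\Xi u$ at $s=1$.

Extend $u$ by zero to $x\le0$. On the infinite chain, $H_1u$ is supported at $x=0$ and has norm at most $W$. The Combes-Thomas estimate~\cite{CT} gives $\|H_1^{-1}(x,x')\|\le Ce^{-c|x-x'|}$, with constants that depend only on $g'$ and $W$. Therefore $u$ decays exponentially, and its restriction to the finite chain has residual $O(e^{-cL})$. The same argument applies at the other end, and Eq.~(\ref{copies}) gives $m$ copies of both modes.

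\subsection{Instability for unequal transverse levels}

Take $T=0$ and a common profile with $|\Delta_x|\le\Delta_*$. Let $u_a,u_b$ be normalized and supported on $x\le\ell$, with residuals $\|(H_1+\lambda_a\tau_z)u_a\|\le\zeta$ and likewise for $b$. Consider the perturbation $\delta\Delta_{xr}=i\theta\Delta_x$ on one chain $r$ for $x\le\ell$, and let $X$ be the resulting change of $H$. Equation~(\ref{Ward}) holds up to $2\zeta$. The matrix element of $X$ between $\chi_au_a$ and $\chi_bu_b$ thus has modulus at least $|\theta|\mathcal M$, where
\begin{equation}
\mathcal M=\tfrac12|\chi_a(r)\chi_b(r)|\,\big(|\lambda_a-\lambda_b|\,|\langle u_a|u_b\rangle|-2\zeta\big).
\end{equation}

Let $\Pi$ project on these two orthonormal states, and set $H'=(1-\Pi)H(1-\Pi)$. Then $\|H-H'\|_1\le4\zeta$. Dropping off-diagonal blocks cannot increase the trace norm, and the trace norm is convex. Hence
\begin{equation}
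\|H'+X\|_1+\|H'-X\|_1\ge2\|H'\|_1+2\|\Pi X\Pi\|_1\ge2\|H'\|_1+4|\theta|\mathcal M .
\end{equation}
Replacing $H'$ by $H$ costs at most $16\zeta$, so
\begin{equation}
\tfrac12\big[\Omega(\Delta+\delta\Delta)+\Omega(\Delta-\delta\Delta)\big]-\Omega(\Delta)\le\frac{\theta^2\ell\Delta_*^2}{U}-\frac{|\theta|\mathcal M}{2}+2\zeta .
\end{equation}
For MFs truncated at $\ell\le L$, the residual $\zeta$ is exponentially small in $\ell$. With $\theta=\ell^{-2}$, the right side is negative for large $\ell$, while $\|\delta\Delta\|_2\to0$.

Finally, suppose that $u_a$ is the only zero mode of the half chain $H_1+\lambda_a\tau_z$, and that all other energies satisfy $|E|\ge g_a$. Since $\|(H_1+\lambda_a\tau_z)u_b\|=|\lambda_a-\lambda_b|$, we obtain $|\langle u_a|u_b\rangle|^2\ge1-(\lambda_a-\lambda_b)^2/g_a^2$. This is the overlap condition used in the main text.

\subsection{Transverse lattice for the 3D flat band}

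Take a periodic $n\times n$ triangular lattice with $n\ge5$, and place one chain on each of its $N=3n^2$ bonds. With $D$ the vertex-bond incidence matrix, the tunneling after shifting $\mu$ is $A=-t_\perp D^TD$. Translations and rotations relate all bonds, so (a) holds. The eigenvalues of $DD^T$ are
\begin{equation}
\nu_k=6+2[\cos k_1+\cos k_2+\cos(k_1+k_2)]\in[3,12],
\end{equation}
with mean $6$. This gives (b) with $m=2n^2$ and $\varepsilon=3t_\perp$.

For (c), write $P=1-D^TGD$ with $G=(DD^T)^{-1}$. For a nearest neighbor vector $\bm a$, the equation $DD^TG=1$ gives $G(0)+G(\bm a)=1/6$. Two coupled bonds $r=(0,\bm a)$ and $r'=(0,\bm a')$ therefore have
\begin{equation}
-P_{rr'}=G(0)+2G(\bm a)+G(\bm a-\bm a')=\tfrac13-G(0)+G(\bm a-\bm a').
\end{equation}
On $[3,12]$ we have $1/\nu\le(15-\nu)/36$, so $G(0)\le1/4$. By Parseval's identity, $\sum_{\bm R\ne0}G(\bm R)^2$ is the variance of $1/\nu_k$, which is at most $1/64$. The vector $\bm a-\bm a'$ has six distinct rotated images, so $|G(\bm a-\bm a')|\le1/(8\sqrt6)$. Hence $|P_{rr'}|>1/32$, and (c) holds with $\Lambda=11$.

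\subsection{Hartree and exchange fields for $T>0$}

With the $\kappa$ of Eq.~(\ref{kappaT}), the proof of Eq.~(\ref{trace}) uses only that $K$ is block diagonal in $r$ with $\|K\|\le W$. The full Wick decomposition of the interaction is $-U(|\langle c_\downarrow c_\uparrow\rangle|^2+\langle n\rangle^2/4-|\langle\bm S\rangle|^2)$ per site. By the minimax theorem, the Hartree-Fock-Bogoliubov free energy is then $\min_{\Delta,w}\max_{\bm b}\Omega$. Here $K$ acquires the on-site term $w\tau_z+\bm b\cdot\bm\sigma$, and $\Omega$ acquires $\sum_{x,r}[(w^2-|\bm b|^2)/U+w]$. Optimal fields obey $|w|\le U$ and $|\bm b|\le U/2$, so we replace $W$ by $W+3U/2$.

The function $\Omega$ is strictly concave in $\bm b$. If $(\Delta,w)$ is the same on all chains, the best chain-independent $\bm b$ is stationary by (a), and so it is the unique maximizer. For general $(\Delta,w)$, choose on chain $r$ the $\bm b$ that is optimal for $(\Delta^{[r]},w^{[r]})$. Equation~(\ref{trace}) shows that $\max_{\bm b}\Omega$ exceeds its average over these chain-independent configurations by at least $\kappa\|M\|_2^2/8$. At a global minimum $M=0$, so all three fields are chain independent and the factorization~(\ref{copies}) holds.

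\end{document}
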